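\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Stationary Measure of the Open KPZ Equation \\ through Self-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary measure of the open KPZ equation on $[0,L]$ is the law of the sum of a Brownian motion and an independent, explicitly reweighted Brownian motion. Himwich \cite{Him24} proved this for boundary parameters with $u+v>0$. Dunlap, Gu, and Rosati \cite{DGR25}, and then Schmid and Yang \cite{SY26}, proved it for all real $u,v$. These proofs depend on scaling limits of the open ASEP, and one of them also on regularity structures. This article verifies the formula directly from the stochastic heat equation, for all $L,u,v$. The Cameron--Martin formula shows that one explicit functional of the solution has constant drift, and self-duality turns this into stationarity. The same computation gives uniqueness.
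\end{abstract}
\maketitle

\section{Introduction}

The open KPZ equation models a randomly growing interface over an interval $[0,L]$, with slopes prescribed at the endpoints by two parameters $u,v\in\R$. With $\xi$ a space-time white noise, it is formally written
\begin{align}\label{e:kpz}
\partial_tH=\partial_x^2H+(\partial_xH)^2+\sqrt2\,\xi, && \partial_xH|_{x=0}=u, && \partial_xH|_{x=L}=-v.
\end{align}
Following Corwin and Shen \cite{CS18}, the solution is defined as $H=\log Z$, where $Z$ is the mild solution of the stochastic heat equation with Robin boundary conditions,
\begin{align}\label{e:she}
\partial_tZ=\partial_x^2Z+\sqrt2\,Z\xi, && \partial_xZ|_{x=0}=(u-\tfrac12)Z|_{x=0}, && \partial_xZ|_{x=L}=-(v-\tfrac12)Z|_{x=L}.
\end{align}
Initial data are always independent of $\xi$. Let $C_0[0,L]$ be the space of continuous functions vanishing at $0$, with the uniform topology.

\begin{definition}
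A probability measure $\mu$ on $C_0[0,L]$ is \emph{stationary} for the open KPZ increment process if $H(0,\cdot)-H(0,0)\sim\mu$ implies $H(t,\cdot)-H(t,0)\sim\mu$ for every $t\geq0$.
\end{definition}

Corwin and Knizel \cite{CK24} constructed stationary measures on $[0,1]$ as limits of those of the open ASEP, and found their Laplace transforms for $u+v\geq0$. Inverting these transforms led Bryc, Kuznetsov, Wang, and Weso{\l}owski \cite{BKWW23} and Barraquand and Le Doussal \cite{BLD22} to a probabilistic description, which we recall in the form given in \cite{BLD22}. Let $\W_L$ be the law of two independent Brownian motions $(g,h)$ on $[0,L]$, each started at $0$ and with variance $x/2$ at the point $x$.

\begin{definition}\label{d:M}
For $L>0$ and $u,v\in\R$, let $\mathbb{M}_{L;u,v}$ be the probability measure whose density with respect to $\W_L$ is proportional to
\begin{align*}
R:=e^{-2vg(L)}I^{-(u+v)},\qquad\text{where}\quad I:=\int_0^Le^{-2g(x)}dx.
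\end{align*}
\end{definition}

Since $|\log(I/L)|\leq2\|g\|_\infty$, we have $0<R\leq Ce^{C\|g\|_\infty}$. Hence $R$ can be normalized, and $\|g\|_\infty+\|h\|_\infty$ has exponential moments of every order under $\mathbb{M}_{L;u,v}$.

\begin{remark}\label{r:zeromode}
For $u+v>0$, the article \cite{Him24} works with the probability measure $\mathbb{Q}_{L;u,v}$ on $\R\times C_0[0,L]^2$ whose density with respect to $dr\otimes\W_L$ is proportional to
\begin{align*}
\Phi(r,g,h):=\exp\left(-2(u+v)r-2vg(L)-e^{-2r}I\right).
\end{align*}
The substitution $s=e^{-2r}I$ gives $\int_\R\Phi\,dr=\frac12\Gamma(u+v)R$. Thus $\Phi$ is integrable, and the $(g,h)$-marginal of $\mathbb{Q}_{L;u,v}$ is $\mathbb{M}_{L;u,v}$.
\end{remark}

\begin{theorem}\label{t:main}
For every $L>0$ and $u,v\in\R$, the law of $g+h$ under $\mathbb{M}_{L;u,v}$ is the unique stationary measure of the open KPZ increment process on $[0,L]$ with boundary parameters $u,v$. In particular, when $u+v>0$, the stationary measure is the law of $g+h$ under $\mathbb{Q}_{L;u,v}$.
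\end{theorem}

The statement is known; our contribution is the proof. The second sentence is the main theorem of Himwich \cite[Theorem 1.4]{Him24}, who made rigorous a derivation of Barraquand and Le Doussal \cite{BLD23} from the matrix product ansatz. For all real $u,v$, Barraquand, Corwin, and Yang \cite{BCY24} obtained the formula conditionally on a scaling limit of the log-gamma polymer. Dunlap, Gu, and Rosati \cite{DGR25} proved it by perturbing the case $u=v=0$, which they take from work on the open ASEP, and analyzing the boundary with regularity structures. Uniqueness is due to Knizel and Matetski \cite{KM22} and Parekh \cite{Par22}.

The shortest earlier proof that we know is that of Schmid and Yang \cite{SY26}. It starts from a two-layer representation of the stationary open ASEP, expresses the weights through birth--death chains, and finds their asymptotics by martingale estimates. Like \cite{Him24}, it then invokes the convergence of the open ASEP dynamics to the open KPZ equation \cite{CS18,Par19} and the uniqueness theorem. The proof below needs none of these steps. It uses no discrete model and no previously known stationary measure. Apart from classical stochastic calculus and properties of the heat semigroup, its only input is that \eqref{e:she} has a unique positive solution, which is already needed to define \eqref{e:kpz}.

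\subsection{Outline and Discussion}
Let $Y=e^{g+h}$ be the candidate stationary profile for \eqref{e:she}, and for positive $f$ let $\Lambda(f)=\E\log\int_0^LYf\,dx$. Our main technical result (Theorem \ref{t:drift}) says that along any positive solution of \eqref{e:she}, the functional $\Lambda$ has the same constant drift. In Section \ref{s:background} we state this result and deduce stationarity from it by self-duality. Section \ref{s:identity} contains the one computation of the paper: the drift is the integral over $[0,L]$ of a total derivative, and the boundary terms do not depend on $f$. Section \ref{s:ito} proves Theorem \ref{t:drift} with the one-dimensional It\^o formula. Section \ref{s:unique} proves uniqueness, and may be replaced by a citation of \cite{KM22,Par22} as in the earlier proofs.

Appendix \ref{a:lemmas} proves two standard lemmas. Appendix \ref{a:weak} is not used for Theorem \ref{t:main}. It gives a short proof of the random walk limit through which \cite{Him24} reaches that theorem.

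\begin{remark}
Two of the ingredients have precedents. The periodic analogue of $\Lambda$ appears in Gu and Komorowski \cite[Section 5]{GK24} as the explicit solution of a Poisson equation, and the same construction is used for products of random matrices \cite{BQ16}. In those works the stationary measure is given and the Poisson equation follows; we argue in the opposite direction. Gaussian integration by parts was used by Gu and Quastel \cite{GQ24}, together with Stein's method, to prove directly that Brownian motion is stationary on the line; see \cite{Bon26} for the Gaussian case $u+v=0$ on an interval. Our Lemma \ref{l:cm} is also a form of Gaussian integration by parts, but it involves neither the noise nor the solution of \eqref{e:she}.
\end{remark}

\section{Background and Main Technical Result}\label{s:background}

\subsection{Notation}
Fix $L>0$ and $u,v\in\R$, and set $\theta:=u+v$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,L]$. Let $C_+$ be the set of strictly positive continuous functions on $[0,L]$, and let
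\begin{align*}
\D:=\left\{f\in C^2[0,L]:\ f'(0)=(u-\tfrac12)f(0),\ \ f'(L)=-(v-\tfrac12)f(L)\right\}.
\end{align*}
Throughout, $Y:=e^{g+h}$, where $(g,h)\sim\mathbb{M}_{L;u,v}$ is independent of $\xi$. The symbol $\E$ averages over $(g,h)$ only, and $\EE$ averages over all randomness.

\subsection{The stochastic heat equation}
Let $P_t$ be the semigroup generated by $\partial_x^2$ with the boundary conditions of $\D$. We use the following classical properties. The kernel $P_t(x,y)$ is symmetric, nonnegative, and at most $Ct^{-1/2}$ on bounded time intervals. For $t>0$, the operator $P_t$ is bounded from $C[0,L]$ to $C^2[0,L]$, takes values in $\D$, and satisfies $\partial_tP_tf=(P_tf)''$. For continuous $f$, we have $P_tf\to f$ uniformly as $t\to0$.

\begin{proposition}[{\cite[Proposition 2.7]{CS18}, \cite[Proposition 4.2]{Par19}}]\label{p:she}
For $f\in C_+$ there is a unique adapted process $Z^f_t(x)$, with second moments bounded on bounded time intervals, such that
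\begin{align}\label{e:mild}
Z^f_t(x)=P_tf(x)+\sqrt2\int_0^t\!\!\int_0^LP_{t-s}(x,y)Z^f_s(y)\,\xi(ds\,dy).
\end{align}
Almost surely, it is continuous and strictly positive on $[0,\infty)\times[0,L]$.
\end{proposition}

The references are written for $[0,1]$. Rescaling $[0,L]$ to $[0,1]$ changes only the Robin constants and the coefficient of the noise, and we use the result for general $L$ as do \cite{Him24,DGR25,SY26}. Random initial data are handled by conditioning on them.

We note two consequences. First, $Z^f$ is linear in $f$. Positivity of $Z^{f-c}$ and $Z^{c'-f}$ for constants $0<c<\min f$ and $c'>\max f$ therefore gives
\begin{align}\label{e:compare}
\min f\leq Z^f_t(x)/Z^1_t(x)\leq\max f.
\end{align}
Second, pair \eqref{e:mild} with $\varphi\in\D$ and use $P_t\varphi=\varphi+\int_0^tP_s(\varphi'')ds$. The stochastic Fubini theorem \cite[Theorem 2.6]{Wal86} gives the weak form
\begin{align}\label{e:weak}
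\ip{\varphi}{Z^f_t}=\ip{\varphi}{f}+\int_0^t\ip{\varphi''}{Z^f_s}\,ds+\sqrt2\int_0^t\!\!\int_0^L\varphi(x)Z^f_s(x)\,\xi(ds\,dx).
\end{align}
We also use two standard lemmas, proved in Appendix \ref{a:lemmas}.

\begin{lemma}[Self-duality]\label{l:dual}
For $y,f\in C_+$ and $t\geq0$, the ratios $\ip{Z^y_t}{f}/\ip{Z^y_t}{1}$ and $\ip{y}{Z^f_t}/\ip{y}{Z^1_t}$ have the same law.
\end{lemma}

\begin{lemma}\label{l:determine}
Let $X$ be a random element of $C_+$. The numbers $\EE\log\left(\ip{X}{f}/\ip{X}{1}\right)$, for $f\in C_+$, determine the law of $\log X-\log X(0)$.
\end{lemma}

For $f\in C_+$, define
\begin{align*}
\Lambda(f):=\E\log\ip{Y}{f}, && \kappa[f](x):=\E\left[\frac{Y(x)f(x)}{\ip{Y}{f}}\right].
\end{align*}
The following is the main technical result.

\begin{theorem}\label{t:drift}
There is a constant $\lambda=\lambda(L,u,v)$ such that for every $f\in C_+$, almost surely for all $t\geq0$,
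\begin{align*}
\Lambda(Z^f_t)=\Lambda(f)+\lambda t+\sqrt2\int_0^t\!\!\int_0^L\kappa[Z^f_s](x)\,\xi(ds\,dx).
\end{align*}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}}
Fix $f\in C_+$. By Theorem \ref{t:drift}, the process
\begin{align}\label{e:mart}
\mathcal{N}_t:=\Lambda(Z^f_t)-\Lambda(Z^1_t)=\E\log\frac{\ip{Y}{Z^f_t}}{\ip{Y}{Z^1_t}}
\end{align}
is a local martingale. It is bounded by \eqref{e:compare}, so $\EE\mathcal{N}_t=\mathcal{N}_0$. Applying Lemma \ref{l:dual} conditionally on $Y$, we get
\begin{align*}
\EE\log\frac{\ip{Z^Y_t}{f}}{\ip{Z^Y_t}{1}}=\EE\mathcal{N}_t=\E\log\frac{\ip{Y}{f}}{\ip{Y}{1}}.
\end{align*}
Since $f$ is arbitrary, Lemma \ref{l:determine} shows that $\log Z^Y_t-\log Z^Y_t(0)$ has the law of $\log Y=g+h$. A shift of the initial height only multiplies the solution of \eqref{e:she} by a constant, so this law is stationary. Uniqueness is Proposition \ref{p:unique}, and the assertion about $\mathbb{Q}_{L;u,v}$ follows from Remark \ref{r:zeromode}. \qed

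\section{The Key Identity}\label{s:identity}

This section concerns only the pair $(g,h)$. The expression in the next proposition is the drift that It\^o's formula assigns to $\Lambda$ at a smooth profile $f$.

\begin{proposition}\label{p:key}
There is a constant $\lambda=\lambda(L,u,v)$ such that, for every $f\in\D\cap C_+$,
\begin{align*}
\E\left[\frac{\ip{Y}{f''}}{\ip{Y}{f}}-\frac{\|Yf\|^2}{\ip{Y}{f}^2}\right]=\lambda.
\end{align*}
\end{proposition}

Under $\W_L$, the processes $U:=h+g$ and $V:=h-g$ are independent standard Brownian motions, and
\begin{align*}
Y=e^U, && I=\int_0^Le^{V-U}dx, && R=e^{v(V(L)-U(L))}I^{-\theta}.
\end{align*}
Fix $f\in\D\cap C_+$, set $A:=\ip{Y}{f}$, and define the random functions
\begin{align*}
z&:=\frac{e^U}{A}, & p&:=fz, & q&:=\frac{e^{V-U}}{I},\\
a(x)&:=\int_0^xp(y)dy-\frac12, & b(x)&:=\int_0^xq(y)dy-\frac12, & m&:=\frac{u-v}{2}-\theta b.
\end{align*}
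Both $p$ and $q$ are probability densities on $[0,L]$. Hence the boundary values of $a,b,m$ are deterministic:
\begin{align}\label{e:ends}
(a,b,m)(0)=(-\tfrac12,-\tfrac12,u), && (a,b,m)(L)=(\tfrac12,\tfrac12,-v).
\end{align}
We need two differentiation rules. In them, all functions are evaluated at $x$, and subscripts denote partial derivatives.

\begin{lemma}\label{l:cm}
For every polynomial $F=F(a,b)$, the functions $\E[zF]$ and $\E[qF]$ belong to $C^1[0,L]$, and
\begin{align}
\frac{d}{dx}\E[zF]&=\E\Big[z\Big((a+m)F+(p+a^2-\tfrac14)F_a+(q-b^2+\tfrac14)F_b\Big)\Big],\label{e:rule1}\\
\frac{d}{dx}\E[qF]&=\E\Big[q\Big(2(b-m)F+(p-a^2+\tfrac14)F_a+(q+2b^2-\tfrac12)F_b\Big)\Big].\label{e:rule2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\alpha,\beta\in\R$, and put $\gamma:=\beta-\alpha$ and $k_x(y):=\min\{x,y\}$. For a functional $G=G(x,U,V)$, write $\tilde G:=G(x,U+\alpha k_x,V+\beta k_x)$. The Cameron--Martin formula states that
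\begin{align}\label{e:cm}
\E_{\W_L}\big[e^{\alpha U(x)+\beta V(x)}G\big]=e^{(\alpha^2+\beta^2)x/2}\,\E_{\W_L}[\tilde G].
\end{align}
The shifted quantities are explicit. For instance,
\begin{align*}
\tilde A=\int_0^xf(y)e^{U(y)+\alpha y}dy+e^{\alpha x}\int_x^Lf(y)e^{U(y)}dy, &&
\tilde a+\frac12=\frac{1}{\tilde A}\int_0^xf(y)e^{U(y)+\alpha y}dy.
\end{align*}
The same formulas hold for $\tilde I$ and $\tilde b$, with $(1,V-U,\gamma)$ in place of $(f,U,\alpha)$. Also $\tilde R=e^{v(V(L)-U(L)+\gamma x)}\tilde I^{-\theta}$. For every path these are $C^1$ functions of $x$, with
\begin{align*}
\partial_x\log\tilde A&=\alpha(\tfrac12-\tilde a), & \partial_x\tilde a&=\tilde p+\alpha(\tilde a^2-\tfrac14),\\
\partial_x\log\tilde I&=\gamma(\tfrac12-\tilde b), & \partial_x\tilde b&=\tilde q+\gamma(\tilde b^2-\tfrac14), & \partial_x\log\tilde R&=-\gamma\tilde m.
\end{align*}
These derivatives, as well as $\tilde R$, $1/\tilde A$, and $1/\tilde I$, are bounded by $Ce^{C(\|U\|_\infty+\|V\|_\infty)}$ uniformly in $x$. So for $G=RF/A$ or $G=RF/I$ we may differentiate the right side of \eqref{e:cm} under the expectation, and the derivative is continuous. We then use \eqref{e:cm} again to remove the tildes, and divide by $\E_{\W_L}[R]$.

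For \eqref{e:rule1}, take $G=RF/A$ and $(\alpha,\beta,\gamma)=(1,0,-1)$. The coefficient of $F$ is $\frac12-(\frac12-a)+m=a+m$. For \eqref{e:rule2}, take $G=RF/I$ and $(\alpha,\beta,\gamma)=(-1,1,2)$. The coefficient of $F$ is $1-2(\frac12-b)-2m=2(b-m)$. In both cases the coefficients of $F_a$ and $F_b$ are read from $\partial_x\tilde a$ and $\partial_x\tilde b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $M:=\E[z]$ and $J:=\E[qa]$. We apply \eqref{e:rule1} with $F=1$ and $F=a+m$, and \eqref{e:rule2} with $F=a$:
\begin{align*}
M'&=\E\big[z(a+m)\big],\\
fM''&=\E\big[p\big((a+m)^2+p+a^2-\tfrac14-\theta(q-b^2+\tfrac14)\big)\big],\\
J'&=\E\big[q\big(2a(b-m)+p-a^2+\tfrac14\big)\big].
\end{align*}
By \eqref{e:ends}, the first line gives $M'(0)=(u-\frac12)M(0)$ and $M'(L)=-(v-\frac12)M(L)$. Thus $M\in\D$. Since also $f\in\D$, integration by parts gives $\ip{M}{f''}=\ip{M''}{f}$. The expectation in the proposition is therefore
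\begin{align}\label{e:target}
\int_0^L\big(fM''-\E[p^2]\big)\,dx.
\end{align}
When we add $\theta J'$ to the integrand, the terms containing $pq$ cancel:
\begin{align*}
fM''-\E[p^2]+\theta J'
&=\E\Big[p\big((a+m)^2+a^2-\tfrac14+\theta(b^2-\tfrac14)\big)+\theta q\big(2ab-2am-a^2+\tfrac14\big)\Big]\\
&=\E\big[p\,\Psi_a+q\,\Psi_b\big],
\end{align*}
where, recalling that $m=\frac{u-v}{2}-\theta b$,
\begin{align*}
\Psi(a,b):=\tfrac23a^3+a^2m+am^2-\tfrac14(a+m)+\theta a(b^2-\tfrac14).
\end{align*}
Since $a'=p$ and $b'=q$, we have $p\Psi_a+q\Psi_b=\frac{d}{dx}\Psi(a(x),b(x))$. By \eqref{e:ends}, the integral \eqref{e:target} equals
\begin{align*}
\Psi(\tfrac12,\tfrac12)-\Psi(-\tfrac12,-\tfrac12)-\theta\big(J(L)-J(0)\big)
=\frac{u^2+v^2}{2}-\frac1{12}-\frac{\theta}{2}\,\E\big[q(0)+q(L)\big]=:\lambda.
\end{align*}
The function $q$ does not involve $f$, so neither does $\lambda$.
\end{proof}

\section{It\^o's Formula}\label{s:ito}

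The solution of \eqref{e:she} is not twice differentiable, so we smooth with $P_\eps$ before applying Proposition \ref{p:key}.

\begin{proof}[Proof of Theorem \ref{t:drift}]
Write $Z=Z^f$. Fix $t\geq0$ and $n>\|\log f\|_\infty$, and let
\begin{align*}
T:=t\wedge\inf\{s:\|\log Z_s\|_\infty\geq n\}.
\end{align*}
Take $\eps>0$ small enough that $\frac12\leq P_\eps1\leq2$. Then $P_\eps y\in\D$ and $\frac12\min y\leq P_\eps y\leq2\max y$ for every $y\in C_+$. By symmetry $\ip{P_\eps Y}{Z_s}=\ip{Y}{P_\eps Z_s}$, and differentiating in $\eps$ gives $\ip{(P_\eps Y)''}{Z_s}=\ip{Y}{(P_\eps Z_s)''}$. For fixed $Y$, we use \eqref{e:weak} with $\varphi=P_\eps Y$ and apply It\^o's formula to the logarithm:
\begin{multline}\label{e:ito}
\log\ip{Y}{P_\eps Z_T}-\log\ip{Y}{P_\eps f}
=\int_0^T\left(\frac{\ip{Y}{(P_\eps Z_s)''}}{\ip{Y}{P_\eps Z_s}}-\frac{\|Z_sP_\eps Y\|^2}{\ip{Y}{P_\eps Z_s}^2}\right)ds\\
+\sqrt2\int_0^T\!\!\int_0^L\frac{Z_s(x)P_\eps Y(x)}{\ip{Y}{P_\eps Z_s}}\,\xi(ds\,dx).
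\end{multline}
The variable $K:=\max Y/\min Y$ has moments of all orders. For $s\leq T$ and uniformly in $\eps$,
\begin{align}\label{e:dom}
0\leq\frac{Z_sP_\eps Y}{\ip{Y}{P_\eps Z_s}}\leq\frac{4e^{2n}K}{L}, && 0\leq\frac{YP_\eps Z_s}{\ip{Y}{P_\eps Z_s}}\leq\frac{4e^{2n}K}{L}.
\end{align}
For fixed $\eps$, the first term of the drift is at most $C_{\eps,n}$ in absolute value. The ordinary and stochastic Fubini theorems therefore let us apply $\E$ inside both integrals in \eqref{e:ito}. By Proposition \ref{p:key} for the function $P_\eps Z_s$, the averaged drift is
\begin{align*}
\lambda+\E\left[\frac{\|YP_\eps Z_s\|^2-\|Z_sP_\eps Y\|^2}{\ip{Y}{P_\eps Z_s}^2}\right].
\end{align*}

Now let $\eps\to0$. Both $YP_\eps Z_s$ and $Z_sP_\eps Y$ tend to $YZ_s$ uniformly on $[0,L]$. By \eqref{e:dom} and dominated convergence, the averaged drift tends to $\lambda$, the averaged stochastic integrand tends to $\kappa[Z_s]$, and both stay bounded by a deterministic constant. Hence the $ds$-integral tends to $\lambda T$, and the stochastic integral converges in $L^2$ by the It\^o isometry. The averaged left side tends to $\Lambda(Z_T)-\Lambda(f)$, because $|\Lambda(y_1)-\Lambda(y_2)|\leq\|\log(y_1/y_2)\|_\infty$.

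This proves the formula at time $T$. By Proposition \ref{p:she}, almost surely $T=t$ for large $n$. Both sides of the formula are continuous in $t$, so it holds for all $t$ simultaneously.
\end{proof}

\section{Uniqueness}\label{s:unique}

The martingale \eqref{e:mart} is bounded, so its total quadratic variation is finite. This forces the dynamics to forget its initial data.

\begin{proposition}\label{p:unique}
Every stationary measure coincides with the law of $g+h$ under $\mathbb{M}_{L;u,v}$.
\end{proposition}

\begin{proof}
Let $\log X$ be sampled from a stationary measure, independently of $(g,h)$ and $\xi$. Fix $f\in C_+$, and for $y\in C_+$ set
\begin{align*}
\rho_t:=\frac{Z^f_t}{Z^1_t}, && \pi^y_t:=\frac{yZ^1_t}{\ip{y}{Z^1_t}}, && \bar\rho_t(y):=\ip{\pi^y_t}{\rho_t}=\frac{\ip{y}{Z^f_t}}{\ip{y}{Z^1_t}}.
\end{align*}
By \eqref{e:compare}, both $\rho_t$ and $\bar\rho_t$ take values in $[\min f,\max f]$. Let $\sigma_t^2$ be the variance of $\rho_t$ under the probability density $\pi^Y_t$, and let $\Delta_t:=\kappa[Z^f_t]-\kappa[Z^1_t]$. Then
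\begin{align*}
\ip{\Delta_t}{\rho_t}=\E\left[\frac{\ip{\pi^Y_t}{\rho_t^2}}{\bar\rho_t(Y)}-\bar\rho_t(Y)\right]=\E\left[\frac{\sigma_t^2}{\bar\rho_t(Y)}\right],
\end{align*}
so $\E[\sigma_t^2]\leq\sqrt L(\max f)^2\|\Delta_t\|$. The bounded martingale $\mathcal{N}$ has quadratic variation $2\int_0^t\|\Delta_s\|^2ds$, so $\int_0^\infty\EE\|\Delta_s\|^2ds<\infty$. Hence $\EE[\sigma_{t_k}^2]\to0$ along some sequence $t_k$.

We have $\pi^X_t\leq K'\pi^Y_t$, where $K':=\max(X/Y)/\min(X/Y)$ is finite and does not depend on $t$. Therefore
\begin{align*}
|\bar\rho_t(X)-\bar\rho_t(Y)|\leq\ip{\pi^X_t}{|\rho_t-\bar\rho_t(Y)|}\leq K'\sigma_t,
\end{align*}
which tends to $0$ in probability along $t_k$. By bounded convergence, $\EE\log\bar\rho_{t_k}(X)-\EE\log\bar\rho_{t_k}(Y)\to0$. By Lemma \ref{l:dual} and the stationarity of both laws, neither expectation depends on time. So they agree at time $0$ for every $f$, and Lemma \ref{l:determine} completes the proof.
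\end{proof}

\appendix

\section{Technical Lemmas}\label{a:lemmas}

\begin{proof}[Proof of Lemma \ref{l:dual}]
Iterating \eqref{e:mild} gives the chaos expansion, which converges in $L^2$ because $P_s(x,x')\leq Cs^{-1/2}$:
\begin{multline*}
\ip{Z^y_t}{f}=\ip{P_ty}{f}+\sum_{k\geq1}2^{k/2}\int_{0<s_1<\dots<s_k<t}\int_{[0,L]^k}P_{s_1}y(x_1)\\
\cdot\Big(\prod_{j=2}^kP_{s_j-s_{j-1}}(x_j,x_{j-1})\Big)P_{t-s_k}f(x_k)\prod_{j=1}^k\xi(ds_j\,dx_j).
\end{multline*}
Each term is a multiple Wiener--It\^o integral of a deterministic kernel. Since the heat kernel is symmetric, the substitution $(s_j,x_j)\mapsto(t-s_{k+1-j},x_{k+1-j})$ exchanges $y$ and $f$, and replaces $\xi$ by its time reversal on $[0,t]$. The reversal is again a white noise; let $\hat Z$ be the solution that it drives. Then almost surely $\ip{Z^y_t}{f}=\ip{y}{\hat Z^f_t}$ and $\ip{Z^y_t}{1}=\ip{y}{\hat Z^1_t}$, and we take the ratio.
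\end{proof}

\begin{proof}[Proof of Lemma \ref{l:determine}]
Let $\pi:=X/\ip{X}{1}$ and $\varphi\in C[0,L]$. For $|s|\|\varphi\|_\infty<1$, the choice $f=1+s\varphi$ gives
\begin{align*}
\EE\log\ip{\pi}{f}=\sum_{k\geq1}\frac{(-1)^{k-1}s^k}{k}\,\EE\big[\ip{\pi}{\varphi}^k\big].
\end{align*}
This determines the moments, and hence the law, of the bounded variable $\ip{\pi}{\varphi}$. By the Cram\'er--Wold theorem, the joint laws for finitely many $\varphi$ are determined too. Letting these functions approximate point masses gives the finite-dimensional distributions of the continuous process $\pi$. Finally, $\log X-\log X(0)=\log\pi-\log\pi(0)$.
\end{proof}

\section{Weak Convergence}\label{a:weak}

For completeness, we also reprove \cite[Theorem 2.12]{Him24}. The pointwise limit of the weights was found in \cite{BLD23}. We combine it with an invariance principle and uniform integrability, as \cite{SY26} does for different weights.

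Assume $\theta=u+v>0$, and set $n:=\lfloor LN\rfloor\geq1$ and $t_i:=iL/n$. Let $\W_L^{(N)}$ be the law of an $n$-step simple random walk on $\mathbb{Z}^2$ from the origin, scaled by $N^{-1/2}$ and interpolated linearly between the times $t_i$. Let $\mathbb{L}^{(N)}$ give mass $N^{-1/2}$ to each point of the lattice $N^{-1/2}\mathbb{Z}_{>0}-\log\sqrt N$. The rescaled Enaud--Derrida measure $\mathbb{Q}^{(N)}_{L;u,v}$ is the probability measure whose density with respect to $\mathbb{L}^{(N)}\otimes\W^{(N)}_L$ is proportional to
\begin{align*}
\Phi^{(N)}(r,g,h):=e^{-2\theta r-2vg(L)}\prod_{i=0}^n\left(1-N^{-1}e^{-2(g(t_i)+r)}\right).
\end{align*}

\begin{proposition}
As $N\to\infty$, $\mathbb{Q}^{(N)}_{L;u,v}$ converges weakly to $\mathbb{Q}_{L;u,v}$ on $\R\times C_0[0,L]^2$.
\end{proposition}

\begin{proof}
By the theorems of Donsker and Skorokhod, we may take $(g_N,h_N)\sim\W_L^{(N)}$ converging uniformly to $(g,h)\sim\W_L$ almost surely. Let $F$ be bounded and continuous, and let $r_N$ be the largest lattice point not exceeding $r$. Then
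\begin{align*}
\mathcal{I}_N:=\int(F\Phi^{(N)})(r,g_N,h_N)\,\mathbb{L}^{(N)}(dr)=\int_\R(F\Phi^{(N)})(r_N,g_N,h_N)\,dr,
\end{align*}
where the last integrand is $0$ if $r_N$ does not exist. This integrand converges pointwise to $(F\Phi)(r,g,h)$, by $\log(1-w)=-w+O(w^2)$ and convergence of Riemann sums.

The factors in the product have the form $1-e^{-2j_i/\sqrt N}$, for integers with $j_0>0$ and $|j_{i+1}-j_i|\leq1$. So either one factor vanishes or all are positive. Using $1-w\leq e^{-w}$, $n+1\geq LN$, and $r-1\leq r_N\leq r$, we get for every $S\geq\|g_N\|_\infty$
\begin{align*}
0\leq\Phi^{(N)}(r_N,g_N,h_N)\leq\exp\left(2\theta-2\theta r+2|v|S-Le^{-2(r+S)}\right).
\end{align*}
The right side has integral $Ce^{2(\theta+|v|)S}$ over $r\in\R$. Taking $S=\sup_N\|g_N\|_\infty$, dominated convergence gives $\mathcal{I}_N\to\int_\R F\Phi\,dr$ almost surely. Taking $S=\|g_N\|_\infty$ shows that $(\mathcal{I}_N)$ is bounded in $L^2$, since $\mathbb{P}(\|g_N\|_\infty>s)\leq2e^{-s^2/(2L)}$ by the maximal Azuma--Hoeffding inequality. Hence the expectations converge. Dividing by the case $F=1$ finishes the proof.
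\end{proof}

\end{document}
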